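\documentclass[11pt,letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}

\begin{document}

\title{The height of powers of Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dubickas showed that the least possible height of the square of a polynomial with $n$ coefficients, each equal to $-1$ or $+1$, lies between $\sqrt{n/2}$ and $(2+o(1))\sqrt{n\log n}$. We prove that the lower bound is asymptotically attained. More generally, the least possible height of the $s$th power is asymptotic to $\sqrt{n^{s-1}/s}$, and a single sequence of polynomials achieves this for every $s$. We also remove the logarithm from the corresponding problem for power series. The proofs combine quadratic Gauss sums of composite modulus with a version of Spencer's discrepancy theorem for the coefficients of powers of a polynomial.
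\end{abstract}

\maketitle

\section{Introduction}

The \emph{height} $H(A)$ of a polynomial $A$ is the largest absolute value of its coefficients, and $L(A)$ is the sum of these absolute values. We write $\norm{A}_\alpha$ for the $L_\alpha$ norm of $A$ with respect to normalised measure on the unit circle. A \emph{Littlewood polynomial} is a polynomial with all coefficients in $\{-1,+1\}$, and a \emph{Littlewood series} is a power series with the same property.

Let $P$ be a Littlewood polynomial of degree $n-1$. We ask how much cancellation can occur in all coefficients of $P^s$ at once. Since $P^s$ has at most $sn$ coefficients, Parseval's identity gives
\begin{equation}
n^s\le\norm{P}_{2s}^{2s}\le L(P^s)H(P^s)\le sn\,H(P^s)^2.\label{eqn:lower}
\end{equation}
In particular, $H(P^2)\ge\sqrt{n/2}$ and $L(P^2)H(P^2)\ge n^2$. Dubickas noted these two bounds and showed that they can be met up to logarithmic factors.

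\begin{theorem}[Dubickas~\cite{Dubickas}]
\label{thm:dubickas}
Let $\epsilon>0$. For all sufficiently large $n$, there is a Littlewood polynomial $P$ of degree $n-1$ with
\[
H(P^2)<(2+\epsilon)\sqrt{n\log n}\quad\text{and}\quad L(P^2)H(P^2)<(16/3+\epsilon)\,n^2\log n.
\]
There is also a Littlewood series $f$ such that the coefficient of $z^k$ in $f^2$ has absolute value less than $(2+\epsilon)\sqrt{k\log k}$ for all sufficiently large $k$.
\end{theorem}

There are two difficulties in closing the gap. First, logarithms of this kind are usually removed by Spencer's theorem~\cite{Spencer}, which concerns linear forms, whereas the coefficients of $P^2$ are quadratic forms. Second, asymptotic equality throughout~\eqref{eqn:lower} is very restrictive. It requires $\abs{P}$ to be nearly constant on most of the unit circle, which was shown to be possible only recently~\cite{OpenAI1},~\cite{OpenAI2}. It also requires almost all coefficients of $P^s$ to have nearly the same absolute value, so that $P^s$ must itself be close to a multiple of a Littlewood polynomial. We show that both requirements can be met.

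\section{Results}

Our main result determines the least possible height of every fixed power.

\begin{theorem}
\label{thm:main}
There are Littlewood polynomials $P_1,P_2,\dots$, where $P_n$ has degree $n-1$, such that for every positive integer $s$,
\[
\lim_{n\to\infty}\frac{H(P_n^s)}{n^{(s-1)/2}}=\frac{1}{\sqrt s}.
\]
\end{theorem}

By~\eqref{eqn:lower}, the minimum of $H(P^2)$ over all Littlewood polynomials of degree $n-1$ is therefore asymptotic to $\sqrt{n/2}$, and that of $L(P^2)H(P^2)$ is asymptotic to $n^2$.

For power series we obtain the correct order of growth.

\begin{theorem}
\label{thm:series}
For every integer $K\ge2$ there is a Littlewood series $f$ such that, for $2\le s\le K$, the coefficient of $z^k$ in $f^s$ is $O(k^{(s-1)/2})$ as $k\to\infty$.
\end{theorem}

Here $O$ cannot be replaced by $o$, because the mean of $\abs{f^s}^2$ on the circle of radius $\rho<1$ is at least $(1-\rho^2)^{-s}$. We do not determine the best constant in Theorem~\ref{thm:series}.

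The case $K=2$ has an additive consequence. For a set $A$ of nonnegative integers, let $r_A(k)$ be the number of ordered pairs in $A\times A$ with sum $k$. Erd\H{o}s and S\'ark\"ozy~\cite{ES1},~\cite{ES2} studied how closely $r_A$ can follow a regular function $F$. In their ranges of $F$, an error $o(\sqrt{F(k)})$ is impossible and an error $O(\sqrt{F(k)\log k})$ is possible. For $F(k)=k/4$ the logarithm is not needed.

\begin{theorem}
\label{thm:additive}
There is a set $A$ of nonnegative integers with $r_A(k)=k/4+O(\sqrt k)$ as $k\to\infty$. There is no set with $r_A(k)=k/4+o(\sqrt k)$.
\end{theorem}

Section~\ref{sec:prelim} contains the rounding result on which all three theorems depend, and their proofs follow in Sections~\ref{sec:main} to~\ref{sec:additive}.

Several ingredients come from earlier work. The use of quadratic phases to produce flat polynomials goes back to Littlewood~\cite{Littlewood} and Kahane~\cite{Kahane}. Section~\ref{sec:main} follows the plan used for flat Littlewood polynomials in~\cite{OpenAI1}: a bounded function on a torus is sampled along quadratic phases, its harmonics are given disjoint frequency ranges, and the result is rounded to signs. We claim no novelty for this plan or for the recursion in Lemma~\ref{lem:F}, although we assume no result from~\cite{OpenAI1}. To control the powers, we equalise the harmonics by Gauss sums and prescribe their phases by means of Jacobi symbols.

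Our rounding argument is a partial colouring argument in the sense of Spencer~\cite{Spencer}. Its use of directions orthogonal to the nearly violated constraints comes from Lovett and Meka~\cite{LM}, and second-order potential arguments for linear forms appear in~\cite{LRR} and~\cite{PV}. The new point is the treatment of the second derivatives of the constraints. For the related problem in which $P(z)^2$ is replaced by $P(z)P(z^{-1})-n$, a bound $O(\sqrt n)$ was recently obtained in~\cite{PSL}.

\section{Preliminary Results}
\label{sec:prelim}

We fix an integer $K\ge2$. Implied constants in $O$ and $\ll$ may depend on $K$. We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. A finitely supported sequence $(x_j)$ is identified with the Laurent polynomial $X=\sum x_jz^j$, and $[X]_k$ denotes the coefficient of $z^k$.

For odd positive $N$, let $\leg{\,\cdot\,}{N}$ be the Jacobi symbol, and let $\epsilon_N$ be $1$ or $i$ according as $N\equiv1$ or $3\pmod 4$. Completing the square in the quadratic Gauss sum~\cite[Thm.~1.5.2]{BEW} gives the following Fourier expansion.

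\begin{lemma}
\label{lem:gauss}
Let $N$ be odd and positive, let $\gcd(a,N)=1$, and let $\overline{4a}$ be an inverse of $4a$ modulo $N$. Then, for integer $j$,
\[
e(aj^2/N)=\leg{a}{N}\,\epsilon_N\,N^{-1/2}\sum_{b=0}^{N-1}e\big((bj-\overline{4a}\,b^2)/N\big).
\]
\end{lemma}

Its real counterpart is a standard case of stationary phase.

\begin{lemma}
\label{lem:phase}
Fix a smooth compactly supported function $g$ on $\R$, a real number $h$, and $\kappa>0$. As $T\to\infty$, uniformly for real $y$,
\[
\sum_{j\in\Z}g\Big(\frac jT-h\Big)\,e\Big(\frac{\kappa T}{2}\Big(\frac jT-h\Big)^2-yj\Big)
=e(\tfrac18)\sqrt{\frac T\kappa}\sum_{x\in y+\Z}g\Big(\frac x\kappa\Big)\,e\Big(-T\Big(\frac{x^2}{2\kappa}+hx\Big)\Big)+O(T^{-1/2}).
\]
\end{lemma}
\begin{proof}
By Poisson summation and the Fresnel integral, the formula holds without error term if $g(x/\kappa)$ is replaced by
\[
\int_\R\hat g(\xi)\,e\big(\xi x/\kappa-\xi^2/(2\kappa T)\big)\,d\xi.
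\]
The function $\hat g(\xi)\big(e(-\xi^2/(2\kappa T))-1\big)$ and its second derivative have $L_1$ norm $O(1/T)$. The integral therefore equals $g(x/\kappa)+O(T^{-1}(1+x^2)^{-1})$.
\end{proof}

We next give two lemmas that will control second derivatives. The first says that a Hankel matrix has small trace on a large subspace of any coordinate subspace.

\begin{lemma}
\label{lem:hankel}
Let $G=(w_{a+b})_{0\le a,b<\ell}$ be a real Hankel matrix, let $d$ be an integer with $\ell^{2/3}\le d\le\ell$, and let $u$ be the $d$th largest singular value of $G$. Let $S\subseteq\{0,\dots,\ell-1\}$. Then every subspace of $\R^S$ of codimension at most $d$ contains an orthonormal set $\mathcal D$ of size at least $\abs S-2d$ with
\[
\sum_{v\in\mathcal D}v^{\top}Gv\le9du.
\]
\end{lemma}
\begin{proof}
By the spectral theorem, $G=G_0+B$, where $G_0$ has rank at most $d$ and $B$ has operator norm at most $u$. Let $\mathcal D$ be an orthonormal basis of the intersection of the given subspace with $\ker G_0$. Extending $\mathcal D$ to an orthonormal basis of $\R^S$, we see that the sum in question is at most $\sum_a\abs{B_{a,a}}+2du$.

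For $0\le c<d$, consider the matrix $(B_{a+c,b-c}-B_{a,b})$ with $d\le a,b<\ell-d$. Its norm is at most $2u$, and its rank is at most $2d$ because $G$ is Hankel. The absolute values of its diagonal entries therefore sum to at most $4du$. Now average over $c$. The positions $(a+c,a-c)$ are distinct and the squares of the entries of $B$ sum to at most $\ell u^2$, so the Cauchy--Schwarz inequality gives
\[
\sum_{d\le a<\ell-d}\abs{B_{a,a}}\le4du+\frac1d\sum_{a,c}\abs{B_{a+c,a-c}}\le4du+\frac{\ell u}{\sqrt d}\le5du.
\]
The remaining diagonal entries contribute at most $2du$.
\end{proof}

The second lemma supplies real polynomials whose squares almost cancel.

\begin{lemma}
\label{lem:conjugate}
For all sufficiently large $\ell$, there are a subspace $W$ of $\R^\ell$ of codimension $O(\ell^{3/4})$ and a linear map $J:\R^\ell\to\R^\ell$ of norm at most $1$ such that
\[
H\big(v^2+(Jv)^2\big)\le\ell^{-K-5}\norm{v}_2^2\quad\text{for all $v\in W$}.
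\]
\end{lemma}
\begin{proof}
For $a\in\Z$, put $\tilde v_a=\frac2\pi\sum v_b/(a-b)$, where the sum is over $0\le b<\ell$ with $a-b$ odd. The Fourier series of $\tilde v$ is $i\sgn(\theta)\,v(e^{i\theta})$ on $(-\pi,\pi)$. Hence $\norm{\tilde v}_2=\norm v_2$ and $\tilde v*\tilde v=-v*v$. Let $Jv$ be the restriction of $\tilde v$ to $[0,\ell)$. Then
\[
H\big(v^2+(Jv)^2\big)\le2\norm v_2\norm{\tilde v-Jv}_2.
\]
Put $C=4K+24$, and divide $[0,\ell)$ into $O(\ell^{1/2})$ intervals of length at most $\ell^{1/2}$. Let $W$ consist of those $v$ that vanish within distance $\ell^{3/4}$ of $0$ and $\ell$, and that are orthogonal on each interval to $b\mapsto(\pm1)^bb^c$ for $0\le c<C$. For $a\notin[0,\ell)$, Taylor's theorem on each interval gives
\[
\abs{\tilde v_a}\ll\ell^{-C/4}\sum_b\frac{\abs{v_b}}{\abs{a-b}}.
\]
Thus $\norm{\tilde v-Jv}_2\ll\ell^{1/2-C/4}\norm v_2$, which suffices.
\end{proof}

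While rounding coefficients to signs, we keep some of them in reserve. Let $R_r$ be the set of integers $j\in[0,n)$ such that none of the first $r$ digits of $j/n$ in base $5$ equals $2$. These sets decrease with $r$, and $\abs{R_r}\le(4/5)^rn+4^r$. Put $q=5^r$ and $\ell=\lfloor n/(8q)\rfloor$. We use the following property.
\begin{equation}
\label{eqn:shifts}
\parbox{0.85\textwidth}{If a set $I$ of $\ell$ consecutive integers meets $[0,n)\setminus R_r$, then there are at least $\ell$ integers $t$ such that $I+t$ and $I-t$ are contained in $R_r$.}
\end{equation}
To see this, put $\Delta=n/q$. The set $R_r$ consists of the integers in the intervals $[c\Delta,(c+1)\Delta)$, where $c$ has $r$ digits from $\{0,1,3,4\}$. Sums of two such digits take all values from $0$ to $8$, so every integer in $[0,2q-2]$ is a sum of two such numbers $c$. Choose $j\in I$ in $[0,n)\setminus R_r$. Then $\Delta\le j<n-\Delta$, and so two of these intervals, possibly equal, have midpoints $m,m'$ with $\abs{2j-m-m'}\le\Delta/2$. Every integer $t$ within $\Delta/16$ of $(m-m')/2$ has the required property.

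Call $X=\sum_{j=-n}^{n-1}x_jz^j$ \emph{admissible} if all $x_j$ lie in $[-1,1]$. Coefficients with negative index will never be altered, and are needed only in Section~\ref{sec:series}.

\begin{lemma}
\label{lem:partial}
There are constants $r_0$ and $n_0$, depending only on $K$, with the following property. Let $n\ge n_0$, $r_0\le r\le10\log\log n$, $q=5^r$, $1/q\le\delta\le1$, and $A\ge1$. Write $R=R_r$ and $R'=\{0,\dots,n-1\}\setminus R$. Let $X$ be admissible, with $\abs{x_j}\le\frac12$ for $j\in R$, and suppose that
\[
\sum_{j\in R'}(1-x_j^2)\le\delta n\quad\text{and}\quad H(X^s)\le An^{(s-1)/2}\quad\text{for $2\le s\le K$}.
\]
Then there is an admissible $Y$ such that $y_j=x_j$ for $j<0$, $\abs{y_j-x_j}\le2/q$ for $j\in R$, $\abs{y_j}=1$ for all but at most $n/q$ indices $j\in R'$, and
\[
H(Y^s-X^s)\le2A\sqrt\delta\,r^{3(s-1)}n^{(s-1)/2}\quad\text{for $2\le s\le K$}.
\]
\end{lemma}
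\begin{proof}
Put $\lambda=r^2$ and $\eta_s=A\sqrt\delta\,r^{3(s-1)}n^{(s-1)/2}$. Consider the following $O(n)$ functions $g$ of $Y$:
\[
g_{s,k}=[Y^s-X^s]_k/\eta_s\quad(2\le s\le K,\ \abs k\le sn),\qquad g_j=q(y_j-x_j)\quad(j\in R).
\]
Let $\psi(t)=\cosh(\lambda t)+n^2\max(\abs t-1,0)^3$, which is twice continuously differentiable. Among admissible polynomials agreeing with $X$ at negative indices, let $Y$ minimise
\[
\Psi(Y)=\sum_g\psi(g(Y))+\frac1\delta\sum_{j\in R'}(1-y_j^2).
\]
From now on, each $g$ and its derivatives are evaluated at $Y$. Since $\Psi(Y)\le\Psi(X)\ll n$, we have
\begin{equation}
\sum_g\cosh(\lambda g)\ll n\quad\text{and}\quad\abs g\le2\quad\text{for all $g$}.\label{eqn:potential}
\end{equation}
It remains only to show that $S=\{j\in R':\abs{y_j}<1\}$ has at most $n/q$ elements. Suppose otherwise.

\smallskip
\emph{The second derivative.}
By~\eqref{eqn:potential}, $\abs{y_j}<1$ for $j\in R$, and
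\begin{equation}
H(Y^s)\le3Ar^{3(s-1)}n^{(s-1)/2}\quad\text{for $1\le s\le K$}.\label{eqn:heights}
\end{equation}
Put $\ell=\lfloor n/(8q)\rfloor$ and $d=\lceil ne^{-\lambda/2}\rceil$. Then $d=n^{1-o(1)}$, and $d/\ell$ is smaller than any prescribed negative power of $q$ once $r_0$ is large. By~\eqref{eqn:potential}, at most $d/100$ of the functions satisfy $\abs g>1$. Call a real polynomial $D$ \emph{neutral} if it is supported in $S\cup R$ and $\nabla g\cdot D=0$ whenever $\abs g>1$. The second derivative of $\Psi$ in a neutral direction $D$ is nonnegative, which gives
\begin{equation}
\frac2\delta\sum_{j\in S}[D]_j^2\le\Gamma(D)+\Omega(D),\label{eqn:hessian}
\end{equation}
where
\[
\Gamma(D)=\lambda^2\sum_g\cosh(\lambda g)(\nabla g\cdot D)^2,\qquad
\Omega(D)=\sum_{s,k}\psi'(g_{s,k})\,\frac{s(s-1)}{\eta_s}\,[Y^{s-2}D^2]_k.
\]
We can write $\Omega(D)=\sum_kw_k[D^2]_k$, where $\sum_k\abs{w_k}\le n^{K+4}$ by trivial estimates. Also,
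\begin{equation}
\nabla g_{s,k}\cdot D=s\,[Y^{s-1}D]_k/\eta_s\quad\text{and}\quad\nabla g_j\cdot D=q\,[D]_j.\label{eqn:gradient}
\end{equation}
Cover $R'$ by $O(q)$ disjoint sets $I=\{a,\dots,a+\ell-1\}$, each meeting $R'$. Let $u_I$ be the $d$th largest singular value of the Hankel matrix $G_I=(w_{2a+b+b'})_{0\le b,b'<\ell}$.

\smallskip
\emph{A lower bound for some $u_I$.}
Apply Lemma~\ref{lem:hankel} to the neutral polynomials supported in each $S\cap I$. Together, these applications give an orthonormal set $\mathcal D$ of neutral polynomials supported in $S$, with
\[
\abs{\mathcal D}\ge\abs S-O(qd)\ge\abs S/2\quad\text{and}\quad\sum_{D\in\mathcal D}\Omega(D)\le9d\sum_Iu_I.
\]
By~\eqref{eqn:heights} and~\eqref{eqn:gradient}, every partial derivative of every $g$ in a coordinate from $S$ is $O(r^{-3}(\delta n)^{-1/2})$. Bessel's inequality and~\eqref{eqn:potential} then give $\sum_{D\in\mathcal D}\Gamma(D)\ll\abs S/(\delta r^2)$. Summing~\eqref{eqn:hessian} over $\mathcal D$, we obtain $\abs S/(2\delta)\le9d\sum_Iu_I$. Hence there is a set $I=\{a,\dots,a+\ell-1\}$ for which $u=u_I$ satisfies
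\begin{equation}
du\gg\frac{n}{\delta q^2}.\label{eqn:ularge}
\end{equation}
In particular, $u\ge1$.

\smallskip
\emph{An upper bound for $u$.}
There are a sign $\sigma$ and a subspace $U$ of $\R^\ell$ of dimension $\lceil d/2\rceil$ on which $\sigma v^\top G_Iv\ge u\norm v_2^2$. Take $W$ and $J$ from Lemma~\ref{lem:conjugate}, and let $t$ be one of the integers in~\eqref{eqn:shifts}. Those $v\in U\cap W$ for which the four polynomials $z^{a\pm t}v$ and $z^{a\pm t}Jv$ are neutral form a space $U_t$ of dimension at least $d/4$. For a unit vector $v\in U_t$, put
\[
D_1=z^a(z^t-\sigma z^{-t})\,v\quad\text{and}\quad D_2=z^a(z^t+\sigma z^{-t})\,Jv.
\]
Then
\[
D_1^2+D_2^2=z^{2a}(z^t+\sigma z^{-t})^2\big(v^2+(Jv)^2\big)-4\sigma z^{2a}v^2,
\]
so that $\Omega(D_1)+\Omega(D_2)\le1-4u\le-3u$. It follows from~\eqref{eqn:hessian} that
\[
3u\le\Gamma(D_1)+\Gamma(D_2)\le2\sum_\pm\big(\Gamma(z^{a\pm t}v)+\Gamma(z^{a\pm t}Jv)\big).
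\]
The right-hand side is a positive semidefinite quadratic form in $v$, so its trace on $U$ is at least $3du/4$. Let $\mathcal B$ be the list consisting of an orthonormal basis of $U$ and its image under $J$. Averaging over $\ell$ values of $t$ and using~\eqref{eqn:potential}, we find that
\begin{equation}
du\ll\frac{\lambda^2n}{\ell}\,\max_g\sum_{v\in\mathcal B}\sum_{b}(\nabla g\cdot z^bv)^2,\label{eqn:average}
\end{equation}
where $b$ runs over the integers with $\{b,\dots,b+\ell-1\}\subseteq R$.

For $g=g_j$, the double sum is at most $2dq^2$. For $g=g_{s,k}$, it is at most $s^2\eta_s^{-2}\sum_{v\in\mathcal B}\norm{Y^{s-1}v}_2^2$ by~\eqref{eqn:gradient}. On the unit circle, the function $\Phi=\sum_{v\in\mathcal B}\abs v^2$ is at most $2\ell$ by Bessel's inequality, and its mean is at most $2d$. H\"older's inequality and~\eqref{eqn:heights} therefore give
\[
\sum_{v\in\mathcal B}\norm{Y^{s-1}v}_2^2\le\norm{Y^s}_2^{2(s-1)/s}\,\norm\Phi_s\ll A^2r^{6(s-1)}n^{s-1}\,\ell\,(d/\ell)^{1/s}=\frac{\eta_s^2}{\delta}\,\ell\,(d/\ell)^{1/s}.
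\]
Thus~\eqref{eqn:average} yields $du\ll\lambda^2q^2(d/\ell)^{1/K}n/\delta$. Comparison with~\eqref{eqn:ularge} gives $1\ll r^4q^4(d/\ell)^{1/K}$, which is false when $r_0$ is large.
\end{proof}

Iterating Lemma~\ref{lem:partial} gives the rounding result used in the rest of the paper.

\begin{proposition}
\label{prop:round}
Let $r\ge r_0$, $(4/5)^r\le\delta\le1$, and let $n$ be sufficiently large in terms of $K$ and $r$. Let $X$ be admissible, with $x_j=0$ for $j\in R_r$, and suppose that
\[
\sum_{j=0}^{n-1}(1-x_j^2)\le\delta n\quad\text{and}\quad H(X^s)\le n^{(s-1)/2}\quad\text{for $2\le s\le K$}.
\]
Then $x_0,\dots,x_{n-1}$ can be replaced by signs so that the resulting Laurent polynomial $P$ satisfies
\[
H(P^s-X^s)\ll\sqrt\delta\,r^{3K}n^{(s-1)/2}\quad\text{for $2\le s\le K$},
\]
where the implied constant depends only on $K$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:partial} at the levels $r'=r,r+1,\dots,\lfloor10\log\log n\rfloor$ in turn. The coefficients still in reserve remain at most $\sum_{r'}2\cdot5^{-r'}\le\frac12$ in absolute value. We use $\delta_r=\delta$ at the first level. At a later level $r'$, at most $\abs{R_{r'-1}}+5^{1-r'}n$ coefficients with nonnegative index differ from $\pm1$, so we may use $\delta_{r'}=2(4/5)^{r'}$. Each level multiplies $A$ by at most $1+2\delta_{r'}^{1/2}(r')^{3K}$. The product of these factors over $r'>r$ is $1+O((4/5)^{r/2}r^{3K})$, which is bounded in terms of $K$. We arrive at a polynomial $Y$ with
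\[
H(Y^s-X^s)\le(A-1)\,n^{(s-1)/2},\quad\text{where}\quad A-1\ll\sqrt\delta\,r^{3K},
\]
in which only $m\ll n/(\log n)^2$ coefficients remain to be rounded.

Replace these one at a time by independent random signs with the same means. Stop early if the current polynomial $Z$ has $H(Z^s-Y^s)>An^{(s-1)/2}$ for some $s$ with $2\le s\le K$. A step adds $\xi z^j$ to $Z$, where $\abs\xi\le2$ and $\E\xi=0$, and so adds $s\xi z^jZ^{s-1}$ plus a remainder to $Z^s$. For $s\ge3$, each remainder has height $O(An^{(s-3)/2})$. For $s=2$, the remainders are $\xi^2z^{2j}$, and their sum has height at most $4$. In each coefficient, the terms $s\xi z^jZ^{s-1}$ are martingale differences of size $O(An^{(s-2)/2})$. By Azuma's inequality~\cite[Ch.~7]{AS} and a union bound, with positive probability all their sums are $O(An^{(s-2)/2}\sqrt{m\log n})$. In that event $H(Z^s-Y^s)=o(n^{(s-1)/2})$ when the process ends. It therefore did not stop early, and we take $P=Z$.
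\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We first construct a polynomial whose powers have the required heights and whose coefficients are mostly close to $\pm1$. The starting point is a function on a torus. We write $\one=(1,\dots,1)$.

\begin{lemma}
\label{lem:F}
For each $\epsilon\in(0,1)$ there is a trigonometric polynomial $F(t)=\sum_{k\in\Lambda}c_ke(k\cdot t)$ on some $\T^m$, with $\Lambda=-\Lambda$ and nonzero real coefficients $c_k=c_{-k}$, such that $\abs F\le1$ and $\sum_kc_k^2>1-\epsilon$. Moreover, each $k\in\Lambda$ has a coordinate equal to $\pm1$, and $k\cdot\one$ is odd.
\end{lemma}
\begin{proof}
Put $F_0=0$ and $F_j=F_{j-1}+\frac12(1-F_{j-1}^2)\cos(2\pi t_j)$. By induction, $F_j$ is real and even, satisfies $\abs{F_j}\le1$, and changes sign when $\frac12$ is added to all variables. The frequencies introduced at step $j$ have $j$th coordinate $\pm1$. The mean $a_j$ of $F_j^2$ satisfies $a_j\ge a_{j-1}+\frac18(1-a_{j-1})^2$, so $a_j\to1$. Take $F=F_m$ for large $m$.
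\end{proof}

The elements of $\Lambda$ are primitive, so two of them are parallel only if they agree up to sign. Fix $v\in\R^m$ with $k\cdot v\ne0$ for all $k\in\Lambda$, and put $\Lambda_+=\{k\in\Lambda:k\cdot v>0\}$. The next lemma allots a part of the circle to each frequency.

\begin{lemma}
\label{lem:zones}
There are pairwise disjoint open sets $Z_k\subseteq\T\setminus\{0\}$ for $k\in\Lambda$, with $Z_{-k}=-Z_k$, and a measure $\nu$ on $\T^m$ of total mass greater than $1-\epsilon$, such that for each $k\in\Lambda_+$ the image of $\nu$ under $t\mapsto k\cdot t$ has density at most $f_k:=c_k^{-2}\,1_{Z_k}$.
\end{lemma}
\begin{proof}
Cut $(0,\frac12)$ into $Q$ equal open arcs. Independently give each arc the label $k\in\Lambda$ with probability $c_k^2$, and no label with the remaining probability. Put each arc labelled $k$ into $Z_k$ and its negative into $Z_{-k}$. Let $G(t)=\prod_{k\in\Lambda_+}f_k(k\cdot t)$, and let $\rho_k$ be the density of the image of $G(t)\,dt$ under $t\mapsto k\cdot t$. Then
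\[
\int\rho_kf_k=c_k^{-2}\int G\quad\text{and}\quad\int\rho_k^2=\iint G(t)G(t+t')\,dt\,dt',
\]
where $t'$ is uniform on the subtorus $k\cdot t'=0$. For almost all $(t,t')$, the points $k\cdot t$, $k'\cdot t$ and $k'\cdot(t+t')$, with $k'\in\Lambda_+\setminus\{k\}$, are irrational and pairwise distinct up to sign. For large $Q$ their labels are therefore independent, so that $\E G(t)=1$ and $\E G(t)G(t+t')=c_k^{-2}$. By bounded convergence, as $Q\to\infty$,
\[
\E\int G\to1\quad\text{and}\quad\E\int(\rho_k-f_k)^2\to c_k^{-2}-2c_k^{-2}+c_k^{-2}=0.
\]
Let $\nu$ have density $G(t)\prod_{k\in\Lambda_+}\min\big(1,f_k(k\cdot t)/\rho_k(k\cdot t)\big)$. Its images have the required bounds, and its mass is at least $\int G-\sum_k\int\abs{\rho_k-f_k}$. The expectation of this quantity tends to $1$.
\end{proof}

\begin{proposition}
\label{prop:relaxed}
Fix a positive integer $r$. For all sufficiently large $n$ there is a polynomial $X=\sum_{j=0}^{n-1}x_jz^j$, with all $x_j\in[-1,1]$ and with $x_j=0$ for $j\in R_r$, such that
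\[
\sum_{j=0}^{n-1}(1-x_j^2)\le2(4/5)^rn\quad\text{and}\quad H(X^s)\le s^{-1/2}n^{(s-1)/2}\quad\text{for $2\le s\le K$}.
\]
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{lem:F} and~\ref{lem:zones} with $\epsilon=\frac16(4/5)^r$. All parameters other than $n$ will be fixed before $n$ tends to infinity, and implied constants in this proof may depend on them. Until the last step, $k$ ranges over $\Lambda_+$.

\smallskip
\emph{The modulus.}
For $\eta>0$ and $t\in\T^m$, let $I_k(t)$ be the arc $k\cdot t+[0,\eta\,k\cdot v]$. Choose $\eta$ so small that the set of $t$ with $I_k(t)\subseteq Z_k$ for all $k$ has $\nu$-measure greater than $1-\epsilon$. Draw $t_0,t_1,\dots$ independently from the normalised restriction of $\nu$ to this set. By the Glivenko--Cantelli theorem, we can fix an outcome such that, for all large $M$ and all $k$, each point of $\T$ lies in at most
\[
p_k^*=\frac{M\eta\,k\cdot v}{(1-\epsilon)c_k^2}
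\]
of the arcs $I_k(t_0),\dots,I_k(t_{M-1})$.

By the prime number theorem for arithmetic progressions, there are distinct primes $p_k\ge p_k^*$, with $p_k/p_k^*\to1$ as $M\to\infty$, such that
\begin{equation}
p_k\equiv\pm1\pmod{4K!}\quad\text{and}\quad p_k\equiv k\cdot\one\pmod4.\label{eqn:primes}
\end{equation}
Quadratic reciprocity gives $\leg{s}{p_k}=1$ for $1\le s\le K$. Choose $u_k\in\Z^m$, independently of $M$, such that $k'\cdot u_k$ vanishes for $k'=k$ and for no other $k'\in\Lambda_+$. Now fix a multiple $M$ of $5^r$ so large that $p_k$ divides none of the nonzero numbers $k'\cdot u_k$, that $p_k^*/p_k>1-\epsilon$, and that
\[
\tilde F(t)=(1-\epsilon)\sum_{k\in\Lambda_+}2c_k\,(p_k^*/p_k)^{1/2}\cos(2\pi k\cdot t)
\]
satisfies $\abs{\tilde F}\le1$. Put $N=\prod_kp_k$, $N_k=N/p_k$, and $\kappa_k=\eta\,k\cdot v/N$.

\smallskip
\emph{The phases.}
Let $\theta=\sum_kg_ku_k/p_k$, where $g_k$ is an integer prime to $p_k$. Then $k\cdot\theta=a_k/N_k$ with $\gcd(a_k,N_k)=1$. Define
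\[
\gamma_k=\sgn(c_k)\,\leg{a_k}{N_k}\,\epsilon_{N_k}\,e(\tfrac18).
\]
We have $\gamma_k^2=i^{N_k}$, and $N_k\equiv Np_k\equiv Nk\cdot\one\pmod4$ by~\eqref{eqn:primes}. Hence $\gamma_k=\pm e(Nk\cdot\one/8)$. Start with all $g_k$ equal to $1$, and replace $g_k$ by a quadratic nonresidue modulo $p_k$ for exactly those $k$ at which the sign is initially negative. Each replacement changes the sign of $\gamma_{k'}$ for all $k'\ne k$, so afterwards all signs agree. Since $k\cdot\one$ is odd, one of the choices $\beta=N\one/8$ and $\beta=(N+4)\one/8$ gives
\begin{equation}
\gamma_k=e(k\cdot\beta)\quad\text{for all $k\in\Lambda_+$}.\label{eqn:gamma}
\end{equation}

\smallskip
\emph{The frequencies.}
For $0\le h<M$, regard $I_k(t_h)$ as an interval in $(0,1)$, with left endpoint $\xi_{k,h}$. For each $k$, colour these intervals greedily from left to right with colours $\chi_{k,h}\in\{0,\dots,p_k-1\}$ so that intervals of the same colour are disjoint. This is possible because no point lies in more than $p_k$ of them. Each $k$ has a coordinate $\pm1$, so the Chinese remainder theorem provides $\omega_h\in\R^m$ with $N\omega_h\equiv t_h\pmod{\Z^m}$ and
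\[
Nk\cdot\omega_h\equiv\xi_{k,h}+\chi_{k,h}\pmod{p_k}\quad\text{for all $k$}.
\]
We claim that the arcs
\begin{equation}
\pm\big(k\cdot\omega_h+b/N_k+[0,\kappa_k]\big)\qquad(k\in\Lambda_+,\ 0\le h<M,\ 0\le b<N_k)\label{eqn:arcs}
\end{equation}
are pairwise disjoint in $\T$. Indeed, if $\alpha$ lies in such an arc, then $N\alpha\in Z_{\pm k}$, which determines $k$ and the sign. The residue of $\pm N\alpha$ modulo $p_k$ has integer part $\chi_{k,h}$ and fractional part in $I_k(t_h)$, which determines $h$. Finally, $\kappa_k<1/N_k$, so $b$ is determined.

\smallskip
\emph{The polynomial and its powers.}
Choose a smooth function $\phi:\R\to[0,1]$, supported in $(0,1)$, with $\int\phi^2>1-\epsilon$. Put $T=n/M$. For $1\le s\le K$, let $\bar s$ be an inverse of $s$ modulo $N$, and let $X_{s,h}$ be the polynomial whose coefficient of $z^j$ is
\[
\phi(\tau)^s\,\tilde F\Big(j\omega_h+\frac{s\eta T\tau^2}{2N}\,v+\bar sj^2\theta+(s-1)\beta\Big),\quad\text{where}\quad\tau=\frac{j}{sT}-h.
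\]
For $k\in\Lambda_+$ and real $\alpha$, put $y_b=\alpha-k\cdot\omega_h-b/N_k$ and
\[
W_{k,h}(\alpha)=\gamma_k\sum_{b\in\Z}\phi\Big(\frac{y_b}{\kappa_k}\Big)\,e\Big(-\frac{\overline{4a_k}\,b^2}{N_k}-T\Big(\frac{y_b^2}{2\kappa_k}+hy_b\Big)\Big).
\]
Let $W_{-k,h}(\alpha)$ be the complex conjugate of $W_{k,h}(-\alpha)$. These functions have period $1$. Since the arcs~\eqref{eqn:arcs} are disjoint, at most one term in the sum is nonzero, and the functions $W_{k,h}$ for $k\in\Lambda$ and $0\le h<M$ have disjoint supports.

To evaluate $X_{s,h}$ on the unit circle, expand $\tilde F$ into exponentials. In the term of frequency $k\in\Lambda_+$, apply Lemma~\ref{lem:gauss} to $e(\bar sa_kj^2/N_k)$, and then apply Lemma~\ref{lem:phase} with $\phi^s$, $\kappa_k$ and $sT$ in place of $g$, $\kappa$ and $T$. Since $\leg{\bar s}{N_k}=1$, the constant factor that results has modulus
\[
(1-\epsilon)\abs{c_k}\Big(\frac{p_k^*}{p_k}\cdot\frac{sT}{N_k\kappa_k}\Big)^{1/2}=\sqrt s\,\rho,\quad\text{where}\quad\rho=\sqrt{(1-\epsilon)n},
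\]
and has phase $\gamma_k\,e((s-1)k\cdot\beta)$, which equals $\gamma_k^s$ by~\eqref{eqn:gamma}. The terms of the resulting sum over $b$ are the $s$th powers of those in the definition of $W_{k,h}$. The frequency $-k$ follows by conjugation. Therefore, uniformly in $\alpha$,
\begin{equation}
X_{s,h}(e(-\alpha))=\sqrt s\,\rho\sum_{k\in\Lambda}W_{k,h}(\alpha)^s+O(n^{-1/2}).\label{eqn:transform}
\end{equation}

Let $X_s$ be the sum of $X_{s,h}$ over those $h$ for which $(hT,(h+1)T)$ is disjoint from the intervals defining $R_r$. There are $(1-(4/5)^r)M$ such $h$, because $5^r$ divides $M$. The coefficients of $X_{s,h}$ are supported in $(shT,s(h+1)T)$, so $H(X_s)\le1$. Put $X=X_1$. By~\eqref{eqn:transform} and the disjointness of supports,
\[
X^s=s^{-1/2}\rho^{s-1}X_s+O(n^{s/2-1})
\]
uniformly on the unit circle, and hence in each coefficient. As $\rho=\sqrt{(1-\epsilon)n}$, this proves the bound for $H(X^s)$ when $n$ is large.

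Finally, for $k\in\Lambda_+$,
\[
\int_0^1\abs{W_{\pm k,h}}^2=N_k\kappa_k\int\phi^2=\frac{(1-\epsilon)c_k^2}{M}\cdot\frac{p_k^*}{p_k}\int\phi^2\ge\frac{(1-\epsilon)^3c_k^2}{M}.
\]
Thus~\eqref{eqn:transform} gives $\norm X_2^2\ge(1-\epsilon)^5(1-(4/5)^r)n-O(1)$, which is at least $(1-2(4/5)^r)n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K$ and a large $r$. Apply Proposition~\ref{prop:round}, with $\delta=2(4/5)^r$, to the polynomial from Proposition~\ref{prop:relaxed}. For all sufficiently large $n$, we obtain a Littlewood polynomial $P$ of degree $n-1$ with
\[
\frac{H(P^s)}{n^{(s-1)/2}}\le\frac1{\sqrt s}+O\big((4/5)^{r/2}r^{3K}\big)\quad\text{for $2\le s\le K$}.
\]
The implied constant depends only on $K$, so we can choose $r$ to make the error less than $1/K$. Letting $K$ grow sufficiently slowly with $n$ gives the required upper limit for every $s\ge2$. The lower limit follows from~\eqref{eqn:lower}, and the case $s=1$ is trivial.
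\end{proof}

\section{Proof of Theorem~\ref{thm:series}}
\label{sec:series}

Take $r=r_0$ and $\delta=1$ in Proposition~\ref{prop:round}. There are then constants $C\ge1$ and $n_1$ such that, for $n\ge n_1$, its conclusion gives $H(P^s)\le Cn^{(s-1)/2}$ for $2\le s\le K$. Fix an integer $D\ge\max(C^2,n_1)$.

Call a Littlewood polynomial $Q$ of degree $m-1$ \emph{good} if $H(Q^s)\le Cm^{(s-1)/2}$ for $2\le s\le K$. If $Q$ is good, then $X=z^{-m}Q$ satisfies the hypotheses of Proposition~\ref{prop:round} with $n=Dm$. The resulting polynomial $z^mP$ is good, has degree $(D+1)m-1$, and begins with the coefficients of $Q$. Starting from $Q=1$, we obtain a Littlewood series $f$ whose truncations to $(D+1)^j$ terms are all good.

For $k\ge1$, the coefficient of $z^k$ in $f^s$ can be computed from the first of these truncations having more than $k$ terms. That truncation has at most $(D+1)k$ terms, so the coefficient is at most $C((D+1)k)^{(s-1)/2}$ in absolute value.\qed

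\section{Proof of Theorem~\ref{thm:additive}}
\label{sec:additive}

Take $f$ from Theorem~\ref{thm:series} with $K=2$. Then $(1-z)f(z^2)$ is a Littlewood series. Let $A$ be the set of positions of its positive coefficients, and put $G(z)=\sum_{a\in A}z^a$. We have $2G(z)=(1-z)^{-1}+(1-z)f(z^2)$, and so
\[
4\sum_{k\ge0}r_A(k)z^k=\frac1{(1-z)^2}+2f(z^2)+(1-z)^2f(z^2)^2.
\]
This gives $r_A(k)=k/4+O(\sqrt k)$.

Now suppose that some set $A$ has $r_A(k)=k/4+o(\sqrt k)$. Its generating function satisfies $G(z)^2=\frac14(1-z)^{-2}+E(z)$, where the coefficients of $E$ are $o(\sqrt k)$. As $\rho\to1$ from below, it follows that $G(\rho^2)\sim\frac12(1-\rho^2)^{-1}$. On the other hand, Parseval's identity and the Cauchy--Schwarz inequality give
\[
G(\rho^2)=\int_0^1\abs{G(\rho e(t))}^2\,dt\le\frac1{4(1-\rho^2)}+\Big(\int_0^1\abs{E(\rho e(t))}^2\,dt\Big)^{1/2}=\frac{1+o(1)}{4(1-\rho^2)},
\]
a contradiction.\qed

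\end{document}
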